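# On Hurwitz cycles with prescribed monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cycle on $\overline{\mathcal M}_g$ formed by the degree $d$ coverings of the sphere with given ramification, at least one simple branch point, and given monodromy group. Its cohomology class is tautological if $d$ is prime, if at most three branch points are degenerate, or if its codimension is at most $g-2$. These conditions are sharp simultaneously. For every composite $d$ and every large even $g$ we find a cycle of codimension $g-1$, with four degenerate branch points and monodromy group $S_d$, which is not tautological even on $\mathcal M_g$.

## 1. Introduction and main results

Let $C$ be a compact connected complex curve of genus $g\ge2$, and let $C\to\mathbf{CP}^1$ be a covering of degree $d$. Fix partitions $\mu=(\mu_1,\dots,\mu_r)$ of $d$. We require the covering to have the profiles $\mu_i$ over $r$ *special points* and nondegenerate ramification over
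$$
b=2g-2+2d-\sum_{i=1}^r\bigl(d-\ell(\mu_i)\bigr)
$$
further *simple points*. Here $\ell(\mu_i)$ is the number of parts of $\mu_i$. **We assume throughout that $b\ge1$.**

Number these $r+b$ points and consider the coverings up to automorphisms of the sphere. They form a Hurwitz space $H_{g;\mu}$ of dimension $r+b-3$. All moduli spaces below are stacks, and all cycles have rational coefficients. We compactify Hurwitz spaces by the normalized spaces of admissible covers [1, 9]. Passing to the stable model of the source gives the *Hurwitz cycle*
$$
Z_{g;\mu}\in A_{r+b-3}(\overline{\mathcal M}_g).
$$

For $r=1$, Ekedahl, Lando, Shapiro and Vainshtein [5] expressed the number of coverings with given branch points as an integral of Hodge and cotangent classes. Faber and Pandharipande [6] showed that the Hurwitz cycles themselves are tautological, for every $r$. More precisely, mark all preimages of the chosen points of the sphere. Then the class of a compactified Hurwitz space with arbitrary profiles pushes forward to a tautological class in the Chow ring of $\overline{\mathcal M}_{g,n}$.

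Both results treat all coverings with the given ramification together. These coverings may have several topological types, and the first invariant separating them is the monodromy group. For a transitive subgroup $G\subset S_d$, let $Z^G_{g;\mu}$ be the contribution of the components of $H_{g;\mu}$ with monodromy group conjugate to $G$. We ask whether these summands are tautological as well.

**Theorem 1.1.**

(a) *The cohomology class of $Z^G_{g;\mu}$ is tautological for every $G$ if at least one of the following holds:*

1. *$d$ is prime;*
2. *$r\le3$;*
3. *the codimension of the cycle is at most $g-2$.*

(b) *For every composite $d$ there are four partitions $\mu$ of $d$ with the following property. For all sufficiently large even $g$, the cycle $Z^{S_d}_{g;\mu}$ has codimension $g-1$, and its class in $H^{2g-2}(\mathcal M_g)$ is not tautological.*

In particular, the theorem of Faber and Pandharipande fails for a single topological type of coverings of the sphere, even if the monodromy group is the full symmetric group. The number of independent classes obtained in this way is unbounded.

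**Theorem 1.2.** *Consider the subspace of $H^{2g-2}(\mathcal M_g)$ spanned by the cycles $Z^{S_d}_{g;\mu}$ of codimension $g-1$ with $r=4$ and $d$ arbitrary. Its dimension tends to infinity as $g\to\infty$ through even values.*

The tautological ring of $\mathcal M_g$ vanishes in this degree [12].

The main ingredient of the proofs is a description of the first codimension in which nontautological classes can occur. For $s\ge2$, consider all degree $s$ coverings of a varying genus one curve by genus $g$ curves, with $2g-2$ numbered simple branch points. Denote their cycle by $E_{g;s}\in A^{g-1}(\overline{\mathcal M}_g)$.

For composite $d$, write $d=sk$, where $s$ is the least prime factor of $d$. Put
$$
\mu_1=(k^s),\quad \mu_2=\bigl((k-1)^s,2,1^{s-2}\bigr),\quad
\mu_3=(2^s,1^{d-2s}),\quad \mu_4=(3^s,1^{d-3s})
\tag{1}
$$
if $d>4$, and $\mu=\bigl((4),(2,2),(2,2),(2,2)\bigr)$ if $d=4$. In both cases $\sum(d-\ell(\mu_i))=2d+1$. Hence $b=2g-3$, and the codimension is $g-1$.

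**Theorem 1.3.** *Modulo tautological classes in the Chow ring of $\overline{\mathcal M}_g$, every cycle $Z^G_{g;\mu}$ of codimension $g-1$ is a linear combination of the cycles $E_{g;s}$. For the partitions just defined and every $g\ge2$,*
$$
Z^{S_d}_{g;\mu}\equiv-c\,E_{g;s},\qquad c>0.
\tag{2}
$$

The method we use to detect nontautological classes is due to Graber and Pandharipande [8]. Van Zelm [14] applied it to show that $E_{g;2}$ is not tautological on $\overline{\mathcal M}_g$ for $g\ge12$. By (2), the same follows for $Z^{S_d}_{g;\mu}$ for every even $d\ge4$ and every $g\ge12$. The use of holomorphic forms to pass to the open moduli space comes from [14] and [2]. Lian [11] related $E_{12;s}$ to the square of the cusp form of weight $12$; Proposition 3.2 is that computation in arbitrary weight.

What we add is the relation (2), which transfers these classes to indecomposable coverings of the sphere, and the sharp range in Theorem 1.1. These results are narrower in scope than those of [5] and [6]: they locate the limit of those theorems under refinement by monodromy. We do not treat coverings without simple branch points. In part (a) we also do not separate components having the same monodromy group.

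Theorems 1.1(a) and 1.3 are proved in Section 2, and Theorems 1.1(b) and 1.2 in Section 3.

## 2. Proofs of Theorems 1.1(a) and 1.3

If $r\le2$, then $b\ge2g\ge4$. In this case we declare $3-r$ of the simple points to be special, which changes none of the cycles. So we may assume that $r\ge3$ and $b\ge1$.

By an *intermediate covering* we mean a factorization
$$
C\to D\to\mathbf{CP}^1
$$
in which $D\to\mathbf{CP}^1$ is unramified over the simple points. It is taken up to isomorphism, and $D=\mathbf{CP}^1$ is allowed. Since $b\ge1$, the degree of $C\to D$ is at least $2$.

**Proposition 2.1.** *There is a largest intermediate covering $D_0$, which dominates all the others. The monodromy group $G$ of $C\to\mathbf{CP}^1$ is determined by $d$ and the monodromy group of $D_0\to\mathbf{CP}^1$. It equals $S_d$ if and only if $D_0\to\mathbf{CP}^1$ has degree one.*

*Proof.* Let $N\subset G$ be generated by all conjugates of the local monodromies at the simple points. A group generated by transpositions is the product of the symmetric groups of its orbits. Since $N$ is normal, its orbits form a system of $k$ blocks of a common size $s\ge2$.

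Intermediate coverings correspond to the block systems on which $N$ acts trivially. The finest of these is the system of $N$-orbits, and it defines $D_0$. Since $G$ contains $N=(S_s)^k$, it is the full preimage in $S_s\wr S_k$ of the monodromy group of $D_0$. This is $S_d$ for $k=1$, and it is imprimitive for $k>1$. $\square$

A *type* $T$ is a connected component of a Hurwitz space of coverings $D\to\mathbf{CP}^1$ unramified outside $r$ numbered points. Thus $\dim T=r-3$. We associate two cycles with $T$.

- $Z(T)$ is the contribution to $Z_{g;\mu}$ of the coverings whose largest intermediate covering has type $T$.
- $W(T)$ is the cycle of pairs consisting of a point of $H_{g;\mu}$ and any intermediate covering of type $T$. These pairs form a finite étale cover of a union of components of $H_{g;\mu}$.

By Proposition 2.1, each $Z^G_{g;\mu}$ is a sum of cycles $Z(T)$. Moreover,
$$
W(T)=Z(T)+\sum_{\deg T'>\deg T}n(T',T)\,Z(T'),
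\tag{3}
$$
where $n(T',T)$ counts the factorizations of a covering of type $T'$ through a covering of type $T$. This system is finite and unitriangular. Therefore *each $Z^G_{g;\mu}$ is a linear combination of the cycles $W(T)$.*

We now express $W(T)$ through coverings of $D$. Let $h$ be the genus of $D$, let $s=d/\deg T$, and let $n\ge3$ be the number of points of $D$ over the special points. Numbering these $n$ points gives a finite cover $\widetilde T\to T$ and a map $\widetilde T\to\mathcal M_{h,n}$. Let
$$
\alpha_T\in A_{r-3}(\overline{\mathcal M}_{h,n})
$$
be the push-forward of the class of the compactification of $\widetilde T$.

For a collection $\nu$ of $n$ partitions of $s$, let $\overline H_\nu$ be the normalized space of admissible covers of degree $s$ of genus $h$ curves, with profiles $\nu$ and $b$ simple branch points. It carries maps
$$
\overline{\mathcal M}_g\xleftarrow{\ \sigma\ }\overline H_\nu
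\xrightarrow{\ \beta\ }\overline{\mathcal M}_{h,n}.
$$
The map $\overline H_\nu\to\overline{\mathcal M}_{h,n+b}$ is a quasi-finite map of smooth stacks of the same dimension [1], hence flat. The forgetful maps are also flat, so $\beta$ is flat.

**Proposition 2.2.** *One has*
$$
W(T)=\frac1{\deg(\widetilde T/T)}\sum_\nu\sigma_*\beta^*\alpha_T,
$$
*where the sum is over those $\nu$ for which the composite $C\to D\to\mathbf{CP}^1$ has the profiles $\mu$.*

*Proof.* After base change to $\widetilde T$, the space defining $W(T)$ is an open substack of
$$
\bigsqcup_\nu\widetilde T\times_{\overline{\mathcal M}_{h,n}}\overline H_\nu.
$$
It is given by the conditions that the target is smooth and that the $b$ simple branch points on $D$ have distinct images in $\mathbf{CP}^1$. By flatness of the two maps above, it is dense in this fiber product, and remains dense when $\widetilde T$ is compactified. The formula follows from the compatibility of flat pull-back with proper push-forward. $\square$

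**Proposition 2.3.** *If $h=0$, then $W(T)$ is tautological in the Chow ring. If $r=3$, then $W(T)$ is tautological in cohomology for every $h$.*

*Proof.* In both cases $\alpha_T$ is a linear combination of classes of strata parametrizing curves with rational components only. For $h=0$ this holds in the Chow ring, by Keel's theorem [10]. For $r=3$ the cycle $\alpha_T$ has dimension zero. It is therefore homologous to a multiple of a point representing a maximally degenerate curve.

Let $\alpha$ be the class of such a stratum. Its pull-back to $\overline{\mathcal M}_{h,n+b}$ is a sum of strata of the same kind. An admissible cover over one of them consists of covers of the rational components, together with a matching of the preimages of the nodes. In the flat pull-back, each gluing pattern occurs with a weight depending only on that pattern. This weight is the product of the ramification indices at the nodes, divided by a symmetry factor; see the local description of admissible covers in [9].

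Thus $\sigma_*\beta^*\alpha$ is a linear combination of push-forwards, under gluing and forgetful maps, of products of full Hurwitz cycles of the sphere. These are tautological by [6]. $\square$

**Proposition 2.4.** *Suppose that $h\ge1$. If $r+b-3>2g-2$, then $W(T)=0$. If $r+b-3=2g-2$, then $W(T)=0$ for $h\ge2$, and $W(T)$ is a nonnegative multiple of $E_{g;s}$ for $h=1$.*

*Proof.* The genus $g$ curves that cover a genus $h$ curve with degree $s\ge2$ form a locus of dimension at most
$$
3h-3+\bigl(2g-2-s(2h-2)\bigr)=2g-2-(2s-3)(h-1).
$$
This proves both vanishing statements.

Let $h=1$ and $r+b-3=2g-2$. A summand in Proposition 2.2 can be nonzero only if $C\to D$ has $2g-2$ distinct branch points, all of them simple. The corresponding space is then birational to a base change of the space defining $E_{g;s}$. The base change is along a map to $\mathcal M_{1,2g-2}$ from a stack of dimension $2g-2$. So the summand equals $E_{g;s}$ times the degree of that map. $\square$

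*Proof of Theorem 1.1(a).* If $d$ is prime, then $G=S_d$ for every covering, by Proposition 2.1. The assertion is then the theorem of [6].

In the other two cases every $W(T)$ is tautological in cohomology. For $r=3$ this is Proposition 2.3. In codimension at most $g-2$ it follows from Proposition 2.3 for $h=0$ and from Proposition 2.4 for $h\ge1$. It remains to invert (3). $\square$

*Proof of Theorem 1.3.* The first assertion follows from (3) and Propositions 2.3 and 2.4.

Now take the partitions specified before the theorem. We claim that an intermediate covering has degree $1$ or $k$ over the sphere. This is clear for $d=4$, so let $d>4$.

The degree $s'$ of $C\to D$ is a divisor of $d$ greater than one, hence $s'\ge s$. Suppose that $s'>s$. A permutation of type $\mu_3$ or $\mu_4$ has prime order and exactly $s$ nontrivial cycles. If it moved a block of size $s'$, it would have at least $s'$ nontrivial cycles. So $D\to\mathbf{CP}^1$ is branched only over the first two special points, and it is a cyclic covering totally ramified over both. Its degree divides every part of $\mu_1$ and of $\mu_2$. In particular it divides $k$ and $k-1$, so it equals one. The claim follows.

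Consequently
$$
Z_{g;\mu}=Z^{S_d}_{g;\mu}+\sum_{\deg T=k}W(T).
$$
The left-hand side is tautological by [6]. Propositions 2.3 and 2.4 now give (2) with $c\ge0$.

To show that $c>0$, we construct a suitable type $T$ of genus one with nonconstant $j$-invariant. For $d=4$, take the double coverings branched at four points.

For $d>4$ we have $k\ge3$. Put $\gamma_1=(1\,2\,\dots\,k)$ and define $\gamma_2$ by $\gamma_1\gamma_2(1\,2)=1$. Then $\gamma_2$ has type $(k-1,1)$. Write $(1\,2)=\gamma_3\gamma_4$, where $\gamma_3$ is a transposition and $\gamma_4$ is a $3$-cycle, both in $S_3$. These four permutations define a connected covering of genus one with profiles
$$
(k),\qquad(k-1,1),\qquad(2,1^{k-2}),\qquad(3,1^{k-3}).
$$
Let its last two branch points collide. The limiting admissible cover has a rational component of degree $k$ and a rational component of degree $3$, and these meet in two points. Thus $j\to\infty$, and $j$ is nonconstant on this type.

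In both cases we obtain the profiles $\mu$ as follows. Compose with a covering $C\to D$ of degree $s$ that has exactly one simple branch point among the $n$ distinguished points of $D$. For $d>4$ this is the point of index one over the second special point. For $d=4$ it is the point over the first special point.

The other $2g-3$ branch points on $D$ are arbitrary, and $j$ is nonconstant. Hence the map to $\mathcal M_{1,2g-2}$ in the proof of Proposition 2.4 is dominant, and $c>0$. $\square$

## 3. Proofs of Theorems 1.1(b) and 1.2

Let $g$ be even and put $m=g-1$. Let $f=\sum_{n\ge1}a_nq^n$ be a cuspidal Hecke eigenform of weight $g$ for $SL_2(\mathbf Z)$, with $a_1=1$. Write a point of $\mathcal M_{1,m}$ as
$$
\bigl(\mathbf C/(\mathbf Z+\mathbf Z\tau);\,0,z_2,\dots,z_m\bigr).
$$
Then
$$
\eta_f=f(\tau)\,d\tau\wedge dz_2\wedge\dots\wedge dz_m
$$
extends to a holomorphic $m$-form on $\overline{\mathcal M}_{1,m}$; see [7].

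Let
$$
\iota:\overline{\mathcal M}_{1,m}\times\overline{\mathcal M}_{1,m}
\to\overline{\mathcal M}_g
$$
glue two curves along their marked points. For $\gamma\in H^{2m}(\overline{\mathcal M}_g)$, put
$$
L_f(\gamma)=\int\iota^*\gamma\cup(\eta_f\otimes\bar\eta_f).
$$

**Proposition 3.1** (cf. [2, 8, 14]). *The functional $L_f$ vanishes on tautological classes and on classes whose restriction to $\mathcal M_g$ is zero.*

*Proof.* The pull-back of a tautological class under $\iota$ is a sum of products of tautological classes on the two factors [8]. These have even degrees, while $m$ is odd. This proves the first assertion.

A class vanishing on $\mathcal M_g$ is a sum of push-forwards from the normalized boundary divisors [3, Corollary 8.2.8]. Apply the formula for intersections of boundary strata [8, Appendix A]. It shows that the pull-back of such a class under $\iota$ is a sum of terms of two kinds: push-forwards from proper boundary strata of the product, and multiples of cotangent classes at the marked points.

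A form of type $(m,0)$ restricts to zero on every boundary stratum of $\overline{\mathcal M}_{1,m}$. Its product with a class of type $(1,1)$ is zero as well, since $\dim\overline{\mathcal M}_{1,m}=m$. The same holds for its conjugate. So both kinds of terms contribute zero. $\square$

**Proposition 3.2** (cf. [11]). *There is a constant $c_g>0$ such that*
$$
L_f(E_{g;s})=c_g\Bigl(\int\eta_f\wedge\bar\eta_f\Bigr)
\sum_{i=1}^{s-1}a_ia_{s-i}.
$$

*Proof.* The class $\iota^*E_{g;s}$ is represented by an $m$-dimensional cycle on the fiber product of $\iota$ with the space of admissible covers. A component of this fiber product contributes to $L_f$ only if it dominates both copies of $\overline{\mathcal M}_{1,m}$. We first determine these components.

Let $X\to Y$ be the admissible cover at a very general point of such a component. The stable model of $X$ is the union of two smooth genus one curves $(D_1;x_1,\dots,x_m)$ and $(D_2;x'_1,\dots,x'_m)$. On neither curve is there a nonzero principal divisor supported at the marked points.

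The curve $X$ is obtained from its stable model by inserting chains and attaching trees of rational curves. Every cycle in its dual graph therefore passes through $D_1$, entering and leaving at points $x_j$. The target $Y$ consists of a core with rational trees attached. The core is either a smooth genus one curve or a cycle of rational curves.

Suppose that the core is a cycle, and orient it. The ramification indices at the nodes above it define a flow with positive values, conserved at each component. Hence every such node lies on a cycle of the dual graph of $X$. It follows that $D_1$ covers a component of the core, and that all preimages in $D_1$ of the nodes of the core are among the $x_j$. This gives a nonconstant function on $D_1$ with divisor supported at the $x_j$, a contradiction.

So the core is a smooth curve $D$. The components above it have positive genus, so they are among $D_1$ and $D_2$, and they are unramified over $D$. If only $D_1$ lay above $D$, then $D_2$ and all the connecting chains would lie over a single tree. All the $x_j$ would then have the same image in $D$, and their differences would be torsion. This is again impossible, and the same holds with $D_1$ and $D_2$ interchanged. Thus both curves cover $D$, with degrees $i$ and $s-i$.

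Consider a connected component of the preimage of a tree. If it has degree $e$, it meets $D_1\cup D_2$ in $e$ points. It has arithmetic genus zero and is contracted in the stable model. So either $e=1$, or $e=2$ and it joins some $x_j$ to $x'_j$. In the second case it has two simple branch points.

The images $y_j\in D$ of the $x_j$ are distinct, since no difference $x_j-x_l$ is torsion. By stability, $Y$ consists of $D$ and $m$ projective lines attached at the $y_j$, each carrying two branch points.

Let $P_i\to\mathcal M_{1,m}$ be the finite cover whose fiber over $(D;y)$ parametrizes the unramified maps $(D_1;x)\to(D;y)$ of degree $i$. Up to the numbering of the branch points, the contributing components are those of
$$
P_i\times_{\mathcal M_{1,m}}P_{s-i},\qquad 1\le i\le s-1.
$$
Conversely, every point of these spaces gives an admissible cover of the form just described. The spaces have the expected dimension $m$.

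The covers are unramified at the nodes. So the smoothing parameters $t_1,\dots,t_m$ of $Y$ are part of a coordinate system on the space of admissible covers. The $j$th node of the stable model comes from a chain with two nodes, so its parameter is a unit times $t_j^2$. The intersection multiplicity is therefore $2^m$. The factor from numbering the branch points also depends only on $g$. We obtain
$$
L_f(E_{g;s})=c_g\sum_{i=1}^{s-1}\int_{\mathcal M_{1,m}}
\operatorname{tr}_i\eta_f\wedge\overline{\operatorname{tr}_{s-i}\eta_f}.
$$
Here $\operatorname{tr}_i\eta_f$ is obtained by pulling $\eta_f$ back to $P_i$ along $(D_1;x)$ and taking the trace along $(D;y)$.

The sublattices of index $i$ in $\mathbf Z+\mathbf Z\tau$ are
$$
\mathbf Zw+\mathbf Z(u\tau+v),\qquad uw=i,\quad 0\le v<w.
$$
For each of them there are $i^{m-1}$ choices of lifts of $z_2,\dots,z_m$. For every choice the pull-back of $\eta_f$ equals
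$$
u\,w^{-m}f\Bigl(\frac{u\tau+v}{w}\Bigr)\,
d\tau\wedge dz_2\wedge\dots\wedge dz_m.
$$
Summing, we find that $\operatorname{tr}_i\eta_f$ corresponds to the modular form
$$
i^{g-1}\sum_{u,v,w}w^{-g}f\Bigl(\frac{u\tau+v}{w}\Bigr)=T_if=a_if.
$$
The numbers $a_i$ are real, and the formula follows. $\square$

It remains to exclude cancellation in these sums. Put
$$
B_s(f)=\sum_{i=1}^{s-1}a_ia_{s-i}.
$$
Then $B_2(f)=1$.

**Proposition 3.3.** *Fix distinct odd primes $s_1,\dots,s_l$. For all sufficiently large even $g$, the functions $B_{s_1},\dots,B_{s_l}$ on the set of normalized cuspidal eigenforms of weight $g$ are linearly independent.*

*Proof.* Write $a_n=n^{(g-1)/2}\lambda_n(f)$. By Deligne's bound [4], $|\lambda_n(f)|$ is at most the number of divisors of $n$.

Let $s=2n+1$. The product $i(s-i)$ attains its maximum $N_s=n(n+1)$ only at $i=n$ and $i=n+1$. These two numbers are coprime, so $\lambda_n\lambda_{n+1}=\lambda_{N_s}$. Therefore, uniformly in $f$,
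$$
N_s^{-(g-1)/2}B_s(f)=2\lambda_{N_s}(f)+o(1),\qquad g\to\infty.
\tag{4}
$$

By the Hecke relations, if $N=\prod p^{e_p}$, then $\lambda_N=\prod X_{e_p}(\lambda_p)$, where $X_e$ is a fixed monic polynomial of degree $e$. For distinct $N$ these polynomials in the variables $\lambda_p$ are linearly independent.

We now use Serre's equidistribution theorem [13]. For a fixed finite set of primes $\Pi$, the vectors $(\lambda_p(f))_{p\in\Pi}$ become equidistributed in $[-2,2]^\Pi$ as the even weight tends to infinity. The limiting measure has a density that is positive in the interior of the cube.

It follows that the Gram matrix of the functions $\lambda_{N_{s_1}},\dots,\lambda_{N_{s_l}}$, averaged over the eigenforms, converges to a positive definite matrix. By (4), so does the Gram matrix of the rescaled functions $B_{s_j}$. $\square$

*Proof of Theorem 1.1(b).* Let $s$ be the least prime factor of $d$, and take the partitions of Theorem 1.3. For every large even $g$ there is an eigenform $f$ of weight $g$ with $B_s(f)\ne0$. This is immediate for $s=2$, and it follows from Proposition 3.3 for odd $s$. By (2) and Propositions 3.1 and 3.2,
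$$
L_f\bigl(Z^{S_d}_{g;\mu}\bigr)=-c\,L_f(E_{g;s})\ne0.
$$
By Proposition 3.1, the restriction of this cycle to $\mathcal M_g$ is not tautological in cohomology. $\square$

*Proof of Theorem 1.2.* Given $l$, choose distinct odd primes $s_1,\dots,s_l$, and apply Theorem 1.3 in the degrees $d=s_j^2$. Form the matrix of values of the functionals $L_f$ on the resulting $l$ cycles. By Propositions 3.1 and 3.2, it is obtained from the matrix $\bigl(B_{s_j}(f)\bigr)$ by multiplying rows and columns by nonzero constants. By Proposition 3.3 it has rank $l$ for all large even $g$.

The functionals $L_f$ vanish on the kernel of restriction to $\mathcal M_g$. Hence the $l$ cycles are linearly independent in $H^{2g-2}(\mathcal M_g)$. $\square$
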